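# SHARP ESTIMATES FOR UNCONDITIONAL BASES OF INVARIANT SUBSPACES OF A CONTRACTION

Claude

*Autonomous unpublished manuscript*

ABSTRACT. By a theorem of S. Treil, a complete uniformly minimal system of invariant subspaces of a completely non-unitary contraction with finite defects is a Riesz basis. We find the optimal constant in this theorem up to an absolute factor. For defects at most $d$ and constant of uniform minimality $\delta$, it is $\delta^{-1}(1+d\log(1/\delta))$, for all $d\ge1$ and $0<\delta\le1$.

We also extend the theorem to infinite defects. It is enough that the defects $I-b(T)^*b(T)$ of the Möbius transforms of $T$ have bounded traces, and that the unitary asymptote of $T$ have finite multiplicity. Given the first condition, the second is necessary. In the first, the trace cannot be replaced by any weaker symmetric norm.

## Notation

| | |
|---|---|
| $\mathbb D,\ \mathbb T,\ m$ | the unit disc, the unit circle, normalized Lebesgue measure on $\mathbb T$; |
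| $\mathbb P_+,\ \mathbb P_-$ | the orthogonal projections onto $H^2$ and $H^2_-=L^2\ominus H^2$ (scalar or vector valued); |
| $k_\lambda$ | the reproducing kernel of $H^2$ at $\lambda$, normalized in $H^2$; |
| $b_\lambda$ | the Möbius map $b_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$; |
| $P_{\mathcal E}$ | the orthogonal projection onto $\mathcal E$; |
| $D_T,\ \mathcal D_T$ | the operator $(I-T^*T)^{1/2}$ and the closure of its range; |
| $\Vert\cdot\Vert_{HS}$ | the Hilbert–Schmidt norm. |

Hilbert spaces are separable and subspaces are closed. Traces of positive operators may be infinite.

## 1. Introduction

In this paper we determine how far from orthogonal a uniformly minimal system of invariant subspaces of a contraction can be. We begin with the definitions.

Let $0<\delta\le1$. A system of non-zero subspaces $\mathcal E_n$ of a Hilbert space $\mathcal H$ will be called *$\delta$-minimal* if
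$$\operatorname{dist}\bigl(f,\operatorname{span}\{\mathcal E_k:k\ne n\}\bigr)\ge\delta\|f\|\qquad\text{for all } n \text{ and all } f\in\mathcal E_n .$$
It is *uniformly minimal* if it is $\delta$-minimal for some $\delta$. It is a *Riesz basis in its span* (equivalently, an unconditional basis there) if the summation map
$$S:\bigoplus_n\mathcal E_n\to\operatorname{span}\{\mathcal E_n\},\qquad S(f_n)=\sum_n f_n,$$
is an isomorphism. Here the sum on the left is orthogonal and the span is closed. The number $K=\|S\|\,\|S^{-1}\|$ is the *measure of non-orthogonality* of the system.

Riesz bases are uniformly minimal, but in general $\delta$ gives no control of $K$. The classical exception is a system of kernels $k_\lambda$, where such control is a form of Carleson's interpolation theorem [8]. In that case the interpolation constant is known to be at most $2e\,\delta^{-1}(1+2\log(1/\delta))$; see [7]. The kernels are eigenvectors of the backward shift, so one is led to ask the same question for invariant subspaces of other contractions.

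## 2. The main results

The defects of a contraction $T$ are $\operatorname{rank}D_T$ and $\operatorname{rank}D_{T^*}$. Vasyunin [13] showed that uniform minimality implies the Riesz basis property for invariant subspaces of a completely non-unitary (c.n.u.) contraction with defects $1$–$1$. Treil proved this for finite defects, first for co-inner characteristic functions [10] and then in general [11]. The proof in [11] uses Carleson contours and a net in the unit sphere of the defect space. The bound it gives for $K$ grows at least exponentially with the defect.

We replace the defects by two other quantities. The first is
$$\tau(T)=\sup_{\lambda\in\mathbb D}\operatorname{tr}\bigl(I-b_\lambda(T)^*b_\lambda(T)\bigr).$$
Finiteness of $\tau(T)$ is the *uniform trace boundedness* condition, used by Kupin [5] in the problem of similarity to a normal operator. The second, $\mu(T)$, is the spectral multiplicity of the unitary asymptote of $T$ (see Section 4). It vanishes exactly when $T^j\to0$ strongly. Put
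$$\nu(T)=\tau(T)+\mu(T).$$
For a c.n.u. contraction $\nu(T)$ is at most the sum of the defects. It can also be finite when both defects are infinite. An example is an infinite orthogonal sum of model operators with scalar inner characteristic functions $\theta_k$ satisfying $\sup_\lambda\sum_k(1-|\theta_k(\lambda)|^2)<\infty$.

**Theorem 2.1.** *There is an absolute constant $C$ with the following property. Let $T$ be a contraction with $\nu(T)<\infty$, and let $\{\mathcal E_n\}$ be a $\delta$-minimal system of $T$-invariant subspaces. Then for all finite families $f_n\in\mathcal E_n$*
$$\frac{\delta^2}{\beta}\sum_n\|f_n\|^2\le\Bigl\|\sum_nf_n\Bigr\|^2\le\beta\sum_n\|f_n\|^2,\qquad \beta=C\Bigl(1+\nu(T)\log\frac1\delta\Bigr).$$
*In particular, the system is a Riesz basis in its span, and $K\le\beta/\delta$.*

The next three theorems show that the estimate and both hypotheses are sharp. Let $K(d,\delta)$ be the supremum of $K$ over all complete $\delta$-minimal systems of invariant subspaces of c.n.u. contractions with both defects at most $d$.

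**Theorem 2.2.** *For all $d\ge1$ and $0<\delta\le1$,*
$$\frac1{4\delta}\Bigl(1+d\log\frac1\delta\Bigr)\le K(d,\delta)\le\frac{2C}{\delta}\Bigl(1+d\log\frac1\delta\Bigr).$$
*The lower bound already holds for bases of eigenvectors of matrices.*

**Theorem 2.3.** *Let $T$ be a contraction with $\tau(T)<\infty$. Every uniformly minimal system of $T$-invariant subspaces is a Riesz basis in its span if and only if $\mu(T)<\infty$.*

**Theorem 2.4.** *Let $\rho$ be a symmetric norming function [3] not equivalent to the $\ell^1$ norm, for instance the $\ell^p$ norm with $p>1$. Let $\|\cdot\|_\rho$ be the corresponding norm on operators. There is a contraction $T$ with*
$$\mu(T)=0,\qquad \sup_{\lambda\in\mathbb D}\|I-b_\lambda(T)^*b_\lambda(T)\|_\rho<\infty,$$
*having a complete uniformly minimal system of eigenvectors that is not a Riesz basis.*

*Remark 2.5.* Theorem 2.2 determines $K(d,\delta)$ up to an absolute factor. We do not find the best factor, or the behaviour of $K(d,\delta)-1$ as $\delta\to1$.

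## 3. Idea of the proof

The outer scheme is that of [10, 11]. One proves an imbedding $\sum_n\|P_{\mathcal E_n}h\|^2\le\beta\|h\|^2$ for the system and for its dual. The imbedding is deduced from a Carleson type condition by testing a Hankel operator on reproducing kernels.

Both steps are carried out differently here. The Carleson type condition (Section 6) is obtained without contours. The operator $Y=\sum P_{\mathcal E_n}$ satisfies $TYT^*\le Y$, and so does each of its truncations $Z_s=Y(Y+s)^{-1}$. Since $0\le Z_s\le I$, the trace of $Z_s-TZ_sT^*$ is at most $\nu(T)$. Integrating against $ds/s$ from $\delta^2/4$ to $4$ gives the condition, with the right logarithm.

In the imbedding (Section 7) we apply the Hilbert–Schmidt norm only to the off-diagonal part of a Gram matrix. This gains a factor $1-\delta^2$, which makes the result sharp also for $\delta$ close to $1$.

## 4. Unitary asymptotes

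The background for this section is in [9, Chapters VI and IX]. The *unitary asymptote* of a contraction $T$ on $\mathcal H$ consists of a unitary operator $U$ on a space $\mathcal G$ and an operator $X:\mathcal H\to\mathcal G$ such that
$$XT=UX,\qquad\|Xh\|=\lim_j\|T^jh\|,\qquad\bigcup_{k\ge0}U^{-k}X\mathcal H\ \text{ is dense in }\mathcal G .$$
The number $\mu(T)$ is the least number of vectors generating $\mathcal G$ under $U$ and $U^*$.

Suppose $V$ is unitary and $JT=VJ$. Then $\|Jh\|=\|JT^jh\|$ for all $j$, so $\|Jh\|\le\|J\|\,\|Xh\|$. Hence there is a unique operator $\tilde J$ with
$$\tilde JX=J,\qquad\tilde JU=V\tilde J,\qquad\text{and}\quad\|\tilde J\|\le\|J\|.\tag{4.1}$$

The characteristic function of $T$ is the contractive analytic function
$$\Theta(z)=-T+zD_{T^*}(I-zT^*)^{-1}D_T:\ \mathcal D_T\to\mathcal D_{T^*}.$$
On $\mathbb T$ put $\Delta=(I-\Theta^*\Theta)^{1/2}$ and $\Delta_*=(I-\Theta\Theta^*)^{1/2}$. If $T_u$ is the unitary part of $T$, the unitary asymptotes of $T$ and $T^*$ are, respectively,
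$$T_u\oplus\bigl(z\text{ on }\overline{\Delta_*L^2(\mathcal D_{T^*})}\bigr),\qquad T_u^*\oplus\bigl(\bar z\text{ on }\overline{\Delta L^2(\mathcal D_T)}\bigr).\tag{4.2}$$

For $N_\lambda=(1-|\lambda|^2)^{1/2}D_T(I-\bar\lambda T)^{-1}$ one has
$$I-b_\lambda(T)^*b_\lambda(T)=N_\lambda^*N_\lambda,\qquad I-\Theta(\lambda)^*\Theta(\lambda)=N_\lambda N_\lambda^*.\tag{4.3}$$
By Fatou's lemma,
$$\operatorname{tr}\Delta(\xi)^2\le\tau(T)\quad\text{a.e. on }\mathbb T.\tag{4.4}$$
Formulas (4.2) and (4.3) also give $\tau(T)\le\operatorname{rank}D_T$ and, for c.n.u. $T$, $\mu(T)\le\operatorname{rank}D_{T^*}$.

**Lemma 4.1.** *If $0\le Z\le I$ and $BB^*\le Z-TZT^*$, then $\|B\|_{HS}^2\le\operatorname{tr}D_T^2+\mu(T)$.*

*Proof.* Telescoping gives $\sum_{j\ge0}T^jBB^*T^{*j}\le I$. Also
$$\|h\|^2=\sum_{j\ge0}\|D_TT^jh\|^2+\|Xh\|^2,\qquad h\in\mathcal H.\tag{4.5}$$
Therefore
$$\|B\|_{HS}^2=\sum_{j\ge0}\|D_TT^jB\|_{HS}^2+\|XB\|_{HS}^2\le\operatorname{tr}D_T^2+\|XB\|_{HS}^2 .$$

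For $F=XB$ we have $\sum_{j\ge0}U^jFF^*U^{-j}\le XX^*\le I$. Conjugating by $U^{-k}$ and letting $k\to\infty$, we see that the sum over all $j\in\mathbb Z$ is at most $I$ as well.

Split $U$ into $\mu(T)$ cyclic reducing parts. Realize one of them as multiplication by $\xi$ in $L^2(\sigma)$, where $d\sigma=w\,dm+d\sigma_s$ with $\sigma_s$ singular. Let $v_i$ be the component of $Fe_i$ in this part, where $\{e_i\}$ is an orthonormal basis. Then
$$\sum_i\sum_{j\in\mathbb Z}\Bigl|\int\xi^jy\,\bar v_i\,d\sigma\Bigr|^2\le\int|y|^2d\sigma,\qquad y\in L^2(\sigma).$$
Taking $y=1$ shows that the measures $\bar v_i\,d\sigma$ are absolutely continuous, so $v_i=0$ $\sigma_s$-a.e. For $y$ vanishing $\sigma_s$-a.e., Parseval's identity now gives
$$\int|y|^2w^2\sum_i|v_i|^2\,dm\le\int|y|^2w\,dm.$$
Thus $w\sum_i|v_i|^2\le1$ a.e., and $\sum_i\|v_i\|^2\le1$. Adding over the cyclic parts, we get $\|F\|_{HS}^2\le\mu(T)$. $\square$

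**Lemma 4.2.** *Let $T$ be a contraction.*

1. *$\nu(T|\mathcal E)\le\nu(T)$ for every invariant subspace $\mathcal E$.*
2. *$\tau(b_\lambda(T))=\tau(T)$ and $\mu(b_\lambda(T))=\mu(T)$ for $\lambda\in\mathbb D$.*
3. *$\tau(T^*)\le\nu(T)$ and $\mu(T^*)\le\nu(T)$.*

*Proof.* 1. Restriction to $\mathcal E$ compresses the operators $I-b_\lambda(T)^*b_\lambda(T)$. It replaces $U$ by its part in the reducing subspace generated by $X\mathcal E$.

2. The claim about $\tau$ follows from the group property of Möbius maps. Let $(V,J)$ be the asymptote of $b_\lambda(T)$. Then $JT=b_{-\lambda}(V)J$, and (4.1) gives an operator $\tilde J$ intertwining the unitaries $U$ and $b_{-\lambda}(V)$, and hence their adjoints. The closure of its range reduces $V$ and contains $J\mathcal H$, so the range is dense. Thus $\tilde J$ maps generating sets to generating sets, and $\mu(b_\lambda(T))\le\mu(T)$. Equality follows by symmetry.

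3. For the first inequality, apply Lemma 4.1 to $b_\lambda(T)$ with $Z=I$ and $B=D_{b_\lambda(T)^*}$. For the second, the relation $\Theta\Delta=\Delta_*\Theta$ and (4.4) give
$$\operatorname{rank}\Delta(\xi)\le\operatorname{rank}\Delta_*(\xi)+\dim\ker\Theta(\xi)\le\operatorname{rank}\Delta_*(\xi)+\tau(T)\quad\text{a.e.}$$
Now use (4.2). $\square$

## 5. Geometry of finite systems

It suffices to prove Theorem 2.1 for finite systems. The sum of a finite $\delta$-minimal system is closed. So by Lemma 4.2 we may assume, through the end of Section 7, that
$$\mathcal H=\mathcal E_1\dotplus\dots\dotplus\mathcal E_N,\qquad\nu:=\nu(T)<\infty .$$
The skew projections $Q_n$ onto $\mathcal E_n$ along the other subspaces commute with $T$, and $\|Q_n\|\le1/\delta$. Put
$$T_n=T|\mathcal E_n,\qquad A=\bigoplus_nT_n,\qquad G=S^*S,\qquad R=G-I,\qquad\varepsilon=(1-\delta^2)^{1/2}.$$
Then $SA=TS$, $S^*h=(P_{\mathcal E_n}h)_n$ and $S^{-1}h=(Q_nh)_n$.

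Let $\pi_n$ be the coordinate projections in $\bigoplus\mathcal E_n$. We have
$$\pi_nG\pi_n=\pi_n,\qquad\pi_nG^{-1}\pi_n\le\delta^{-2}\pi_n,\qquad\|\pi_nR\|\le\varepsilon\|S\|.\tag{5.1}$$
The first relation is clear, and the second follows from $\|\pi_nS^{-1}\|=\|Q_n\|$. For the third, note that the cosine of the angle between $\mathcal E_n$ and the span of the other subspaces is at most $\varepsilon$. Hence
$$\|\pi_nRx\|=\|P_{\mathcal E_n}S(I-\pi_n)x\|\le\varepsilon\|S(I-\pi_n)x\|\le\varepsilon\|S\|\,\|x\|.$$
The operator $T$ plays no part in (5.1).

**Lemma 5.1.** *Let $U$ be a unitary operator of multiplicity $\mu<\infty$. Let $q_1,\dots,q_N$ be idempotents commuting with $U$, with $\|q_n\|\le1/\delta$ and $q_nq_k=0$ for $n\ne k$. Then*
$$\sum_nP_{\operatorname{Range}q_n}\le(2+\varepsilon^2\mu)I.$$

*Proof.* In the spectral representation of $U$ the operators $q_n$ act fibrewise, and they satisfy the same relations in almost every fibre. So it is enough to consider a $\delta$-minimal system in a space of dimension at most $\mu$.

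Let $G=I+R$ be the Gram operator of such a system. The norm to be estimated is $\|SS^*\|=\|G\|$. By (5.1),
$$\|R\|_{HS}^2=\sum_n\|\pi_nR\|_{HS}^2\le\mu\varepsilon^2\|G\|.$$
Hence $\|G\|\le1+(\mu\varepsilon^2\|G\|)^{1/2}\le1+\frac12\mu\varepsilon^2+\frac12\|G\|$. $\square$

## 6. The main lemma

**Lemma 6.1.** *We have*
$$M:=\sup_{\lambda\in\mathbb D}\sum_n\operatorname{tr}\bigl(I-b_\lambda(T_n)b_\lambda(T_n)^*\bigr)\le4\nu\log\frac4\delta .$$

*Proof.* The subspaces $\mathcal E_n$ are invariant for $b_\lambda(T)$, and $\nu(b_\lambda(T))=\nu$. So it is enough to treat $\lambda=0$, that is, to estimate $\operatorname{tr}D_{A^*}^2$.

Let $Y=SS^*$ and $Z_s=Y(Y+s)^{-1}$ for $s>0$. We use the variational formula for a parallel sum [1], which is checked by completing the square:
$$\langle Z_sh,h\rangle=\min\bigl\{s^{-1}\|S^*u\|^2+\|v\|^2:\ u+v=h\bigr\}.$$
The minimum is attained at $u=s(Y+s)^{-1}h$.

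Take this $u$ and $v=h-u$, and use $T^*h=T^*u+T^*v$ as a competitor for $T^*h$. Since $S^*T^*=A^*S^*$,
$$\langle Z_sT^*h,T^*h\rangle\le s^{-1}\|A^*S^*u\|^2+\|v\|^2=\langle Z_sh,h\rangle-s^{-1}\|D_{A^*}S^*u\|^2 .$$
In other words, $B_sB_s^*\le Z_s-TZ_sT^*$, where
$$B_s=\sqrt s\,(Y+s)^{-1}SD_{A^*}=\sqrt s\,S(G+s)^{-1}D_{A^*}.$$
By Lemma 4.1,
$$\operatorname{tr}\bigl(D_{A^*}\,sG(G+s)^{-2}D_{A^*}\bigr)=\|B_s\|_{HS}^2\le\nu .$$

Integrate against $ds/s$ from $a=\delta^2/4$ to $4$. We obtain
$$\operatorname{tr}(D_{A^*}\Omega D_{A^*})\le2\nu\log\frac4\delta,$$
where
$$\Omega=G(G+a)^{-1}-G(G+4)^{-1}\ge I-aG^{-1}-\tfrac14G .$$
The operator $\Omega$ is positive, and $\pi_n\Omega\pi_n\ge\frac12\pi_n$ by (5.1). Since $D_{A^*}$ is block diagonal, only the diagonal blocks of $\Omega$ contribute to the trace. Hence $\frac12\operatorname{tr}D_{A^*}^2\le2\nu\log(4/\delta)$. $\square$

## 7. The imbedding theorem

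We estimate $\|S\|^2=\|\sum_nP_{\mathcal E_n}\|$ by two asymptotic terms and the norm of a Hankel operator.

### 7.1. The asymptotic terms

**Lemma 7.1.** *We have $\|XS\|^2\le2+\varepsilon^2\nu$, and*
$$\lim_j\|A^{*j}S^*h\|^2\le(2+\varepsilon^2\nu)\|h\|^2,\qquad h\in\mathcal H .$$

*Proof.* By (4.1) there are operators $q_n$ commuting with $U$ such that $q_nX=XQ_n$ and $\|q_n\|\le1/\delta$. By uniqueness in (4.1), they are mutually annihilating idempotents. Since $X\mathcal E_n\subset\operatorname{Range}q_n$, Lemma 5.1 gives
$$\Bigl\|\sum_n Xf_n\Bigr\|^2\le(2+\varepsilon^2\nu)\sum_n\|Xf_n\|^2,\qquad f_n\in\mathcal E_n.$$
This proves the first claim.

Now let $(U_*,X_*)$ be the asymptote of $T^*$, and define $q_n$ instead by $q_nX_*=X_*Q_n^*$. We have $\|A^{*j}S^*h\|^2=\sum_n\|P_{\mathcal E_n}T^{*j}h\|^2$, and each term is non-increasing in $j$. If $g\in\operatorname{Range}(I-Q_n^*)=\mathcal E_n^\perp$, then $P_{\mathcal E_n}T^{*j}g=0$ for all $j$. So for every $k\ge0$
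$$\lim_j\|P_{\mathcal E_n}T^{*j}h\|\le\lim_j\|T^{*j}(T^{*k}h-g)\|=\|X_*h-U_*^{-k}X_*g\|.$$
The vectors $U_*^{-k}X_*g$ are dense in $\operatorname{Range}(I-q_n)=(\operatorname{Range}q_n^*)^\perp$. Therefore the limit is at most $\|P_{\operatorname{Range}q_n^*}X_*h\|$. It remains to apply Lemma 5.1 to the idempotents $q_n^*$, recalling that $\mu(T^*)\le\nu$. $\square$

### 7.2. The Hankel operator

For a bounded function $\Psi$ on $\mathbb T$ let $H_\Psi f=\mathbb P_-\Psi f$, $f\in H^2$. We use the reproducing kernel thesis of Bonsall [2], with the constant from [12, Theorem 1.1]: *for scalar $\varphi\in L^\infty$,*
$$\|H_\varphi\|^2\le4e\sup_{\lambda\in\mathbb D}\|H_\varphi k_\lambda\|^2.\tag{7.1}$$

**Lemma 7.2.** *For a bounded operator valued function $\Psi$,*
$$\|H_\Psi\|^2\le4e\,\sup_{\lambda\in\mathbb D}\,\inf_c\int_{\mathbb T}\|\Psi(\xi)-c\|^2|k_\lambda(\xi)|^2\,dm(\xi),$$
*where $c$ runs over constant operators and the norm in the integral is the operator norm.*

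*Proof.* Let $f\in H^2$ and $g\in H^2_-$ be vector functions of norm one. Write $f=f_0v$ and $g=\bar z\,\bar g_0w$. Here $f_0,g_0$ are scalar outer functions, $v$ is analytic, $w$ is antianalytic, and $\|v(\xi)\|=\|w(\xi)\|=1$ a.e. For $\varphi(\xi)=\langle\Psi(\xi)v(\xi),w(\xi)\rangle$ we have
$$|\langle H_\Psi f,g\rangle|=|\langle H_\varphi f_0,\bar z\bar g_0\rangle|\le\|H_\varphi\|.$$
For constant $c$ the function $\langle cv(\xi),w(\xi)\rangle$ is in $H^\infty$. Hence $\|H_\varphi k_\lambda\|^2\le\int\|\Psi-c\|^2|k_\lambda|^2dm$, and (7.1) applies. $\square$

**Lemma 7.3.** *The block Hankel matrix $\Gamma=(D_TSA^{i+j}D_{A^*})_{i,j\ge0}$ satisfies*
$$\|\Gamma\|^2\le4e\bigl(4+\sqrt{8M}\,\varepsilon\|S\|\bigr).$$

*Proof.* Let $\Phi(z)=zD_TS(I-zA)^{-1}D_{A^*}$. Since $\|D_Tf\|=\|D_{T_n}f\|$ for $f\in\mathcal E_n$, we have
$$\|(\Phi(z)-\Phi(\lambda))\pi_n\|=\|\Theta_n(z)-\Theta_n(\lambda)\|\le2,\tag{7.2}$$
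where $\Theta_n$ is the characteristic function of $T_n^*$. In particular $\Phi$ is bounded, and $\Gamma$ is the matrix of $H_\Psi$ with $\Psi(\xi)=\Phi(\bar\xi)$. By Lemma 7.2 and a change of variable, it suffices to prove that for every $\lambda\in\mathbb D$
$$\int_{\mathbb T}\|F\|^2dm\le4+\sqrt{8M}\,\varepsilon\|S\|,\qquad F=\Phi\circ b_{-\lambda}-\Phi(\lambda).\tag{7.3}$$

The resolvent identity gives $F(z)=zL(I-zA_1)^{-1}B$, where $A_1=b_{\bar\lambda}(A)$ and
$$L=(1-|\lambda|^2)^{1/2}D_TS(I-\lambda A)^{-1},\qquad B=(1-|\lambda|^2)^{1/2}(I-\lambda A)^{-1}D_{A^*}.$$
Using $S^*D_T^2S=G-A^*GA$, one checks that
$$L^*L=G-A_1^*GA_1,\qquad BB^*=I-A_1A_1^*.$$
The operators $A_1$ and $B$ are block diagonal, and $\|B\|_{HS}^2\le M$.

For $k\ge0$ the $k$th Fourier coefficient of $F^*F$ is $B^*G_0A_1^kB$, where
$$G_0=\sum_{j\ge0}A_1^{*j}L^*LA_1^j=\lim_j\,(G-A_1^{*j}GA_1^j).$$
Denote by $O(\xi)$ and $R_0$ the operators obtained from $F(\xi)^*F(\xi)$ and $G_0$ by deleting the diagonal blocks. Then
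$$\hat O(k)=B^*R_0A_1^kB,\qquad\hat O(-k)=\hat O(k)^*\qquad(k\ge0).$$
Moreover, $R_0$ is the strong limit of $R-A_1^{*j}RA_1^j$. So $\|\pi_nR_0\|\le2\varepsilon\|S\|$ by (5.1).

Since $\sum_{k\ge0}A_1^kBB^*A_1^{*k}\le I$, Parseval's identity yields
$$\int_{\mathbb T}\|O\|_{HS}^2\,dm\le2\sum_{k\ge0}\|B^*R_0A_1^kB\|_{HS}^2\le2\|B^*R_0\|_{HS}^2\le2\sum_n\|B^*\pi_n\|_{HS}^2\|\pi_nR_0\|^2\le8M\varepsilon^2\|S\|^2 .$$
By (7.2) the diagonal blocks of $F^*F$ have norm at most $4$. Thus $\|F(\xi)\|^2\le4+\|O(\xi)\|_{HS}$, and (7.3) follows from the Cauchy–Schwarz inequality. $\square$

### 7.3. Proof of Theorem 2.1

Define a contraction $W$ by $W^*x=(D_{A^*}A^{*j}x)_{j\ge0}$, so that $Wy=\sum_jA^jD_{A^*}y_j$. Identity (4.5), applied to $A^*$ and to $T$, gives
$$\|S^*h\|^2=\|W^*S^*h\|^2+\lim_j\|A^{*j}S^*h\|^2,\qquad\|SWy\|^2=\|\Gamma y\|^2+\|XSWy\|^2 .$$
By Lemmas 7.1 and 7.3,
$$\|S\|^2\le4+2\varepsilon^2\nu+16e+4e\sqrt{8M}\,\varepsilon\|S\|.$$
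The last term is at most $\frac12\|S\|^2+64e^2\varepsilon^2M$, and $\|S\|$ is finite. Therefore
$$\|S\|^2\le8+32e+4\varepsilon^2\nu+128e^2\varepsilon^2M .$$
Since $\varepsilon^2\le\min\{1,2\log(1/\delta)\}$, we have $\varepsilon^2\log(4/\delta)\le4\log(1/\delta)$. Lemma 6.1 now gives, with an absolute constant $C_0$,
$$\Bigl\|\sum_nP_{\mathcal E_n}\Bigr\|=\|S\|^2\le C_0\Bigl(1+\nu\log\frac1\delta\Bigr).\tag{7.4}$$
This is the upper estimate.

The dual system $\mathcal E_n'=\operatorname{Range}Q_n^*$ is $\delta$-minimal and $T^*$-invariant, and $\nu(T^*)\le2\nu$ by Lemma 4.2. Since $Q_n=Q_nP_{\mathcal E_n'}$, inequality (7.4) for the dual system gives
$$\sum_n\|Q_nh\|^2\le\delta^{-2}\sum_n\|P_{\mathcal E_n'}h\|^2\le\delta^{-2}C_0\Bigl(1+2\nu\log\frac1\delta\Bigr)\|h\|^2 .$$
For $h=\sum f_n$ this is the lower estimate. So the theorem holds with $C=2C_0$. $\square$

## 8. Sharpness

### 8.1. Proof of Theorem 2.2

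The upper bound is Theorem 2.1 with $\nu(T)\le2d$.

Consider $n$ unit vectors whose Gram matrix $G$ is a circulant, with eigenvalues proportional to positive numbers $g_0,\dots,g_{n-1}$. Any positive numbers can occur here. The diagonal of $G^{-1}$ is constant, so the best constant of minimality $\delta_0$ and the number $K$ are given by
$$\delta_0^{-2}=\Bigl(\frac1n\sum g_p\Bigr)\Bigl(\frac1n\sum g_p^{-1}\Bigr),\qquad K^2=\frac{\max g_p}{\min g_p}.$$
We use two such systems.

(a) Take the kernels $k_\lambda$ at the $n$ points $re^{2\pi ij/n}$. Expanding them in geometric series, we find the eigenvalues
$$g_p=\frac{n(1-r^2)r^{2p}}{1-r^{2n}},\qquad0\le p<n.\tag{8.1}$$
For $r=e^{-t/n}$ this gives $\delta_0=n\sinh(t/n)/\sinh t\ge t/\sinh t$ and $K=e^{t(1-1/n)}$.

Given $\delta_1<1$, choose $t$ with $t/\sinh t=\delta_1$. Then $t\ge\log(1/\delta_1)$ and $e^t=\cosh t+\sinh t\ge(1+t)/\delta_1$. For large $n$ we get a $\delta_1$-minimal system with
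$$K\ge\frac1{2\delta_1}\Bigl(1+\log\frac1{\delta_1}\Bigr).$$
For $\delta_1=1$ a single kernel has this property. This settles the case $d=1$.

(b) For $d\ge2$ and $0<\delta_2\le1$, take eigenvalues proportional to $x,x^{-1},1,\dots,1$, where $x=1+d(\delta_2^{-1}-1)$. Then $\delta_0^{-1}=1+(x+x^{-1}-2)/d\le\delta_2^{-1}$. We get a $\delta_2$-minimal basis of $\mathbb C^d$ with $K=x$.

The tensor product of (a) and (b) consists of eigenvectors of the backward shift in $H^2(\mathbb C^d)$. The restriction of the backward shift to their span is c.n.u., with both defects at most $d$. The constants $\delta_0$ and $K$ are multiplicative under tensor products.

If $\delta\ge1/4$, take $\delta_1=1$ and $\delta_2=\delta$. Then $K\ge1+d\log(1/\delta)$. If $\delta<1/4$, take $\delta_1=2\delta$ and $\delta_2=1/2$. Then $K\ge(4\delta)^{-1}(1+d)\log(1/\delta)$, and $\log(1/\delta)>1$. In both cases the lower bound follows. $\square$

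### 8.2. Proof of Theorem 2.3

Sufficiency is Theorem 2.1. Suppose that $\tau(T)<\infty$ and $\mu(T)=\infty$.

By (b), for each $k\ge2$ the space $\mathbb C^k$ has a $\frac12$-minimal basis $\{x_i^k\}_i$ with $K=k+1$. Let $V_k$ be contractions on non-zero spaces $\mathcal H_k$. The subspaces $\mathcal H_k\otimes x_i^k$ are invariant for
$$\bigoplus_{k\ge2}V_k\otimes I_{\mathbb C^k}.\tag{8.2}$$
They form a $\frac12$-minimal system which is not a Riesz basis.

A unitary operator of infinite multiplicity has a reducing part of the form (8.2), and so does a unilateral shift of infinite multiplicity. It therefore suffices to find an invariant subspace on which $T$ is similar to one of these two operators. Subspaces of this kind were studied by Kérchy [4]; in our situation they can be constructed directly.

If $T_u$ has infinite multiplicity we are done. Otherwise we pass to the c.n.u. part and use the functional model [9]. Thus $T=P_{\mathcal K}z|\mathcal K$, where
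$$\mathcal K=\bigl(H^2(\mathcal D_{T^*})\oplus\overline{\Delta L^2(\mathcal D_T)}\bigr)\ominus\{(\Theta u,\Delta u):u\in H^2(\mathcal D_T)\}.$$
On the ambient orthogonal sum we have $TP_{\mathcal K}=P_{\mathcal K}z$ and
$$\|P_{\mathcal K}(f,g)\|^2=\|(f,g)\|^2-\|\mathbb P_+(\Theta^*f+\Delta g)\|^2.$$
Let $\mathcal L$ be a $z$-invariant subspace of this sum such that
$$\|\Theta^*f+\Delta g\|^2\le\tfrac12\|(f,g)\|^2,\qquad(f,g)\in\mathcal L.\tag{8.3}$$
Then $P_{\mathcal K}$ is bounded below on $\mathcal L$. So $P_{\mathcal K}\mathcal L$ is a $T$-invariant subspace on which $T$ is similar to $z|\mathcal L$.

*Case 1: $\mu(T^*)=\infty$.* Let $\mathcal L$ consist of the pairs $(0,g)$ with $g(\xi)$ in the spectral subspace of $\Delta(\xi)^2$ for the interval $(0,\frac12]$. Then (8.3) holds. By (4.4) the dimension of this spectral subspace is at least $\operatorname{rank}\Delta(\xi)-2\tau(T)$, which is not essentially bounded by (4.2). So $z|\mathcal L$ is unitary of infinite multiplicity.

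*Case 2: $\mu(T^*)<\infty$.* Lemma 4.2, applied to $T^*$, shows that $\tau(T^*)=\infty$. The operators $b_\lambda(T)$ are isometries modulo compact operators. Hence they are semi-Fredholm, with index independent of $\lambda$. By the polar decomposition,
$$\operatorname{tr}D_{b_\lambda(T)^*}^2=\operatorname{tr}D_{b_\lambda(T)}^2-\operatorname{ind}T.$$
It follows that $\dim\ker T^*=\infty$.

Choose an orthonormal family $\{e_{ki}\}_{k,i\ge1}$ in $\ker T^*$. The formula for $\Theta$ gives
$$\sum_{k,i}\int_{\mathbb T}\|\Theta^*e_{ki}\|^2dm\le\sum_{j\ge0}\|D_TT^jD_{T^*}\|_{HS}^2\le\operatorname{tr}D_T^2<\infty .$$
Thus for each $k$ we have $\Theta(\xi)^*e_{ki}\to0$ a.e. as $i\to\infty$. So $\mathbb T$ splits, up to a null set, into measurable sets $\omega_{k1},\omega_{k2},\dots$ with $\|\Theta^*e_{ki}\|\le4^{-k}$ on $\omega_{ki}$.

Let $\varphi_{ki}$ be an outer function of modulus $1$ on $\omega_{ki}$ and $2^{-i}4^{-k}$ elsewhere. The analytic functions $\psi_k=\sum_i\varphi_{ki}e_{ki}$ are pointwise orthogonal, and a.e. on $\mathbb T$
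$$1\le\|\psi_k\|\le2,\qquad\|\Theta^*\psi_k\|\le2\cdot4^{-k}.$$
Put $\mathcal L=\bigl(\bigoplus_k\psi_kH^2\bigr)\oplus\{0\}$. By the Cauchy–Schwarz inequality, $\|\Theta^*f\|^2\le\frac4{15}\|f\|^2$ for $(f,0)\in\mathcal L$. So (8.3) holds, and $z|\mathcal L$ is a shift of infinite multiplicity. $\square$

*Remark 8.1.* In (8.2) take scalars $V_k=r_k<1$ tending to $1$ quickly. Then $\mu(T)=0$ and $I-T^*T$ is of trace class. So the supremum over $\lambda$ in the definition of $\tau(T)$ cannot be dropped. A similar phenomenon for resolvent tests was found in [6].

### 8.3. Proof of Theorem 2.4

Let $\rho_n$ be the value of $\rho$ at the sequence of $n$ ones, with $\rho_1=1$. The hypothesis means that $\rho_n/n\to0$ [3, Chapter III].

Let $\Lambda_n$ be the set of points $re^{2\pi ij/n}$ with $r^{2n}=1/2$. Put
$$a_\lambda(w)=|\langle k_w,k_\lambda\rangle|^2,\qquad u_n(w)=\rho\bigl((a_\lambda(w))_{\lambda\in\Lambda_n}\bigr).$$
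The functions $u_n$ have three properties.

1. By (8.1), $u_n(w)\le\sum_{\lambda\in\Lambda_n}a_\lambda(w)\le g_0\le2$.
2. For fixed $n$, $u_n(w)\to0$ as $|w|\to1$.
3. On compact subsets of $\mathbb D$, $u_n=O(\rho_n/n)\to0$, because $a_\lambda(w)=O(1/n)$ there.

We can therefore choose $n_1<n_2<\dots$ so that the sets $\{u_{n_j}>2^{-j}\}$ are disjoint. For $\Lambda=\bigcup_j\Lambda_{n_j}$ we get
$$\rho\bigl((a_\lambda(w))_{\lambda\in\Lambda}\bigr)\le3,\qquad w\in\mathbb D .$$
On the other hand $\sum_{\lambda\in\Lambda}(1-|\lambda|^2)=\infty$, because each $\Lambda_n$ contributes at least $1/2$.

Let $e_*$ and $e_\lambda$, $\lambda\in\Lambda$, be orthonormal vectors in $\ell^2$. Define the unit vectors
$$f_\lambda=k_\lambda\,(e_*+e_\lambda)/\sqrt2\in H^2(\ell^2).$$
Let $T$ be the backward shift restricted to their span. The $f_\lambda$ are eigenvectors of $T$, and $\mu(T)=0$.

Looking at the $e_\lambda$-components, we see that $V:\sum c_\lambda f_\lambda\mapsto(c_\lambda/\sqrt2)_\lambda$ is a contraction into $\ell^2(\Lambda)$. So the system is $2^{-1/2}$-minimal. It is not a Riesz basis, since
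$$\sum_\lambda|\langle e_*,f_\lambda\rangle|^2=\frac12\sum_\lambda(1-|\lambda|^2)=\infty.$$

Finally, by (4.3) the quadratic form of $I-b_{\bar w}(T)^*b_{\bar w}(T)$ is $(1-|w|^2)\|f(w)\|^2$. The $e_*$-component of $f(w)$ contributes an operator of rank at most one and norm at most one. The remaining components contribute $V^*\operatorname{diag}(a_\lambda(w))V$. Hence $\|I-b_{\bar w}(T)^*b_{\bar w}(T)\|_\rho\le4$ for all $w\in\mathbb D$. $\square$
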